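\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\p}{\partial}

\begin{document}

\title{A short proof that corners and edges scatter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Salo and Shahgholian showed that a penetrable obstacle scatters every incident wave if it is a convex or piecewise $C^1$ planar domain with a corner, or a domain in higher dimensions with an edge. We give a short proof that treats all dimensions at once. A single blowup along doubling scales leads to a biharmonic polynomial divisible by the squares of two independent linear forms, and Green's formula forces such a polynomial to vanish. The contrast only needs to be continuous and nonzero near the singular point.
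\end{abstract}

\maketitle

\section{Introduction} \label{sec_intro}

\subsection{Motivation}

This note concerns the question of whether a penetrable obstacle can be invisible to some incident wave. Let $D \subset \mR^n$, $n \geq 2$, be bounded and open, and let $q = h\chi_D$ with contrast $h \in L^\infty(D)$. Fix $k>0$. An \emph{incident wave} is a solution $u_0 \not\equiv 0$ of $(\Delta+k^2)u_0=0$ in $\mR^n$. Its scattered wave $w \in H^1_{\mathrm{loc}}(\mR^n)$ satisfies
\begin{equation} \label{eq_scattering}
(\Delta+k^2+q)(u_0+w)=0 \text{ in $\mR^n$}
\end{equation}
and the Sommerfeld radiation condition. The far field pattern $u_q^\infty$ is defined by
\[
w(r\omega) = r^{-\frac{n-1}{2}} e^{ikr}\big(u_q^\infty(\omega)+o(1)\big), \qquad |\omega|=1, \quad r \to \infty.
\]
We say that $q$ \emph{scatters} $u_0$ if $u_q^\infty \not\equiv 0$. Solutions and coefficients may be complex valued.

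Bl{\aa}sten, P\"aiv\"arinta and Sylvester \cite{BPS} discovered that a right-angled corner makes an obstacle scatter every incident wave. Convex planar corners were treated in \cite{PSV}, and $C^2$ curvilinear corners and edges in dimensions two and three in \cite{EH}. Free boundary methods \cite{CV, SS21} allow much rougher obstacles, provided that $u_0$ is nonzero at the boundary point considered. Salo and Shahgholian \cite{SS25} removed this restriction on $u_0$ for the obstacles described below, and our purpose is to give a simpler proof of their result.

Our assumption on the contrast at a point $x_0 \in \p D$ is that
\begin{equation} \label{eq_contrast}
\text{$h$ is continuous on $\ol{D} \cap B_r(x_0)$ for some $r>0$, and $h(x_0) \neq 0$.}
\end{equation}
With H\"older continuity in place of continuity, the next two theorems are \cite[Theorems 1.2 and 1.4]{SS25}.

\begin{Definition}
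An open set $D \subset \mR^2$ has \emph{piecewise $C^1$ boundary} if each boundary point is the origin of a Cartesian coordinate system in which $D$ agrees near $0$ with $\{x_2>\eta(x_1)\}$, where $\eta$ is continuous on some interval $[-r,r]$ and $C^1$ on each of $[-r,0]$ and $[0,r]$.
\end{Definition}

\begin{Theorem} \label{thm_plane}
Let $D \subset \mR^2$ be bounded and open, and either convex, or simply connected with piecewise $C^1$ boundary. Assume that $\p D$ fails to be $C^1$ in every neighborhood of $x_0 \in \p D$, and that \eqref{eq_contrast} holds. Then for each $k>0$, every incident wave is scattered by $q=h\chi_D$.
\end{Theorem}

\begin{Definition} \label{def_edge}
A \emph{wedge} in $\mR^n$, $n \geq 2$, is the image under a rotation of
\[
\{(r\cos\theta, r\sin\theta) : r>0,\ 0<\theta<\theta_0\} \times \mR^{n-2}, \qquad \theta_0 \in (0,2\pi)\setminus\{\pi\}.
\]
Its two \emph{faces} correspond to $\theta=0$ and $\theta=\theta_0$, with $r>0$. A point $x_0 \in \p D$ is an \emph{edge point} if
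\[
\Phi(\ol{D} \cap B) = \ol{W} \cap \Phi(B)
\]
for some wedge $W$, some ball $B$ centered at $x_0$, and some $C^1$ diffeomorphism $\Phi$ of $B$ onto an open set such that $\Phi(x_0)=0$ and $\Phi'(x_0)$ is a rotation.
\end{Definition}

\begin{Theorem} \label{thm_edge}
Let $n \geq 3$, and let $D \subset \mR^n$ be a bounded Lipschitz domain with connected complement $\mR^n \setminus D$. Assume that \eqref{eq_contrast} holds at an edge point $x_0 \in \p D$. Then for each $k>0$, every incident wave is scattered by $q=h\chi_D$.
\end{Theorem}

A related weakening of H\"older continuity appears in \cite[Theorem 1.7]{DDFL}, which allows contrasts with a nonzero limit in the mean, in the case of convex polygons and incident plane waves.

\subsection{Free boundary problem}

If $u_0$ is not scattered, then $w$ solves the overdetermined problem
\begin{equation} \label{eq_fbp}
(\Delta+k^2+q)w = -hu_0\chi_D \text{ in $\mR^n$}, \qquad w=0 \text{ outside $\ol{D}$}.
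\end{equation}
Place the corner or edge point at $0$. To leading order $-hu_0$ is then a harmonic homogeneous polynomial $H \not\equiv 0$, say of degree $m$.

In \cite{SS25} this problem is analyzed through the limits of $w(rx)/r^{m+2}$. The proof there uses optimal decay and $C^{1,1}$ estimates, a Weiss monotonicity formula, nondegeneracy and weak flatness. Planar sectors are excluded by a determinant computation, and edges are reduced to sectors by repeated blowups, following Federer. The recent survey \cite[Theorem 3]{KSS} shortens the sector computation and observes that homogeneity in a sector follows from Holmgren's theorem. That argument is two-dimensional, and it starts from a blowup limit that has already been constructed.

\subsection{Main result in free boundary theory}

We deduce both scattering theorems from one local statement. Write $B_r=B_r(0)$, and let $\cP_m$ be the space of homogeneous polynomials of degree $m$ on $\mR^n$, with $\cP_m=\{0\}$ for $m<0$.

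\begin{Definition}
A measurable set $E \subset \mR^n$ has the wedge $W$ as its \emph{tangent wedge} at $0$ if $\chi_E(rx) \to \chi_W(x)$ as $r \to 0^+$, for almost every $x$.
\end{Definition}

\begin{Theorem} \label{thm_local}
Let $E \subset \mR^n$, $n \geq 2$, have a tangent wedge $W$ at $0$. Let $V,f \in L^\infty(B_2)$ and $w \in H^1(B_2)$ satisfy
\[
(\Delta+V)w=f\chi_E \text{ in $B_2$}, \qquad w=0 \text{ a.e.\ in $B_2 \setminus E$}.
\]
If $f(x)=H(x)+o(|x|^m)$ as $x \to 0$ in $E$, where $m \geq 0$ and $H \in \cP_m$ is harmonic, then $H \equiv 0$.
\end{Theorem}

Two observations make the proof short. First, the decay rate of $w$ need not be known. We divide $w(rx)$ by the sum of its own norm and $r^{m+2}$, and pass to the limit in $L^2$ along scales where this sum is doubling. Second, in the wedge the limit is a biharmonic polynomial $P=\ell_1^2\ell_2^2Q$, where the linear forms $\ell_1,\ell_2$ define the faces. Such a $P$ is orthogonal to $Q$ for reasons of degree, so that
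\[
0=\int_{B_1} P\,\ol{Q}\,dx = \int_{B_1}\ell_1^2\ell_2^2\,|Q|^2\,dx.
\]
The first observation removes the need for the free boundary estimates listed above. The second replaces both the sector computation and the dimension reduction.

Several ingredients come from earlier work. The blowup strategy is that of \cite{SS25}, and so are the dimension count producing $P$ and its identification with the limit by unique continuation \cite[Lemmas 3.3 and 3.9]{SS25}. Rescaling a solution by its own size occurs in the proof of \cite[Lemma 2.2]{SS25}, which follows Karp and Shahgholian, and selecting doubling scales is a standard device in geometric measure theory. The algebraic fact behind the second observation, Lemma \ref{lemma_divisor}, is also known: it is the theorem of Brelot and Choquet \cite{BC} on nonnegative divisors of harmonic polynomials, in the polyharmonic form given by Render \cite{Render}. We prove all these steps below. The analytic facts that we quote are Rellich's lemma, the compactness of $H^1(B_1) \subset L^2(B_1)$, and basic interior regularity for the Poisson and Helmholtz equations.

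\subsection{Open problems}

Our argument depends on the two flat faces of the wedge. It does not address the questions raised in \cite{SS25} about general conical vertices, or about Lipschitz boundaries with no tangent cone. The results on blowups for general Lipschitz domains in \cite[Theorems 1.7 and 1.8]{SS25} are neither used nor reproved here.

\subsection*{Organization of article}

The blowup limit is constructed in Section \ref{sec_blowup}. Section \ref{sec_wedge} shows that the limiting problem has only the trivial solution. The three theorems stated above are deduced in Section \ref{sec_proofs}.

\section{Blowups along doubling scales} \label{sec_blowup}

The normalization in the next lemma guarantees that the limiting pair $(c,v)$ is nontrivial.

\begin{Lemma} \label{lemma_blowup}
Under the hypotheses of Theorem \ref{thm_local}, there are $c \geq 0$ and $v \in L^2(B_1)$ such that $c+\norm{v}_{L^2(B_1)}=1$ and
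\[
\Delta v=cH\chi_W \text{ in $B_1$}, \qquad v=0 \text{ a.e.\ in $B_1 \setminus W$}.
\]
\end{Lemma}

\begin{proof}
For $0<r\leq 2$ put
\[
M(r)=r^{m+2}+\norm{w(r\,\cdot\,)}_{L^2(B_1)}.
\]
There is a sequence $r_j \to 0$ in $(0,1]$ with $M(2r_j) \leq 2^{m+3}M(r_j)$. Otherwise we would have $M(r)<2^{-(m+3)}M(2r)$ for all $r$ below some $\rho \in (0,1]$, and hence
\[
(2^{-i}\rho)^{m+2} \leq M(2^{-i}\rho) \leq 2^{-i(m+3)}M(\rho), \qquad i=1,2,\ldots,
\]
which is false for large $i$.

Set $w_j(x)=w(r_jx)/M(r_j)$ and $c_j=r_j^{m+2}/M(r_j)$. Then
\begin{equation} \label{eq_normalization}
c_j+\norm{w_j}_{L^2(B_1)}=1, \qquad \norm{w_j}_{L^2(B_2)} \leq 2^{n/2}\frac{M(2r_j)}{M(r_j)} \leq 2^{n/2+m+3},
\end{equation}
and we may assume that $c_j \to c$. In $B_2$ we have
\begin{equation} \label{eq_rescaled}
\Delta w_j(x)=c_j\, r_j^{-m}f(r_jx)\chi_E(r_jx)-r_j^2V(r_jx)w_j(x).
\end{equation}
The first term on the right is $c_j(H(x)+o(1))\chi_E(r_jx)$, with $o(1)$ uniform in $x$, so it tends to $cH\chi_W$ in $L^2(B_2)$ by dominated convergence. The second term tends to $0$ in $L^2(B_2)$ by \eqref{eq_normalization}. Caccioppoli's inequality
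\[
\norm{\nabla w_j}_{L^2(B_1)} \leq C\big(\norm{w_j}_{L^2(B_2)}+\norm{\Delta w_j}_{L^2(B_2)}\big)
\]
now shows that $(w_j)$ is bounded in $H^1(B_1)$. A subsequence therefore converges to some $v$ in $L^2(B_1)$ and almost everywhere. The assertions follow by passing to the limit in \eqref{eq_normalization}, in \eqref{eq_rescaled} in the sense of distributions, and in the identity $w_j(x)=w_j(x)\chi_E(r_jx)$.
\end{proof}

\section{Blowup solutions in a wedge} \label{sec_wedge}

We first prove the result of \cite{BC, Render} mentioned in the introduction. It will be applied with $N=1$ and $N=2$.

\begin{Lemma} \label{lemma_divisor}
Let $p \in \cP_{2N}$ satisfy $p \geq 0$ and $p \not\equiv 0$. If $Q$ is a homogeneous polynomial with $\Delta^N(pQ)=0$, then $Q \equiv 0$.
\end{Lemma}

\begin{proof}
We claim that for all $N \geq 0$, $F \in \cP_a$ and $G \in \cP_b$,
\[
\Delta^N F=0 \ \text{ and } \ a \geq b+2N \quad \Longrightarrow \quad \int_{B_1}FG\,dx=0.
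\]
Use induction on $a+b$. The claim is trivial if $F$ or $G$ is zero, which covers the cases $a+b<0$ and $N=0$. Otherwise $a>b\geq 0$, and Green's formula and homogeneity give
\[
\int_{B_1}(G\Delta F-F\Delta G)\,dx=(a-b)\int_{\p B_1}FG\,dS=(a-b)(a+b+n)\int_{B_1}FG\,dx.
\]
The left side is zero by the induction hypothesis, applied to $(\Delta F,G)$ with $N-1$ and to $(F,\Delta G)$ with $N$. This proves the claim.

Taking $F=pQ$ and $G=\ol{Q}$ gives $\int_{B_1}p|Q|^2\,dx=0$, so $Q \equiv 0$.
\end{proof}

\begin{Lemma} \label{lemma_wedge}
Let $W \subset \mR^n$ be a wedge and let $H \in \cP_m$ be harmonic. If $v \in L^2(B_1)$ satisfies
\[
\Delta v=H\chi_W \text{ in $B_1$}, \qquad v=0 \text{ a.e.\ in $B_1 \setminus W$},
\]
then $v \equiv 0$ and $H \equiv 0$.
\end{Lemma}

\begin{proof}
Let $\Gamma_1,\Gamma_2$ be the parts of the two faces that lie in $B_1$, and let $\ell_i$ be a nonzero real linear form vanishing on $\Gamma_i$. These forms are independent because $\theta_0 \neq \pi$. Since $\Delta v$ is bounded, $v \in C^1(B_1)$. Thus $v$ and $\nabla v$ vanish on $\Gamma_1$ and $\Gamma_2$.

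By Lemma \ref{lemma_divisor} with $p=\ell_1^2$, the linear map $Q \mapsto \Delta(\ell_1^2Q)$ from $\cP_m$ to itself is injective, and hence onto. So there is $P \in \cP_{m+2}$, divisible by $\ell_1^2$, with $\Delta P=H$. The function $v-P$ is harmonic in the connected set $W \cap B_1$ and has zero Cauchy data on $\Gamma_1$. Near a point of $\Gamma_1$ its extension by zero is therefore harmonic, and analyticity yields
\[
v=P \text{ in $W \cap B_1$}.
\]

It follows that $P$ and $\nabla P$ vanish on $\Gamma_2$, and hence on the whole hyperplane $\{\ell_2=0\}$. Thus $\ell_2^2$ also divides $P$. Taking $\ell_1$ and $\ell_2$ as two of the coordinates, we see that
\[
P=\ell_1^2\ell_2^2Q, \qquad Q \in \cP_{m-2}.
\]
Since $\Delta^2P=\Delta H=0$, Lemma \ref{lemma_divisor} with $p=\ell_1^2\ell_2^2$ gives $Q \equiv 0$. Therefore $P$, $v$ and $H$ all vanish.
\end{proof}

\section{Proofs of main theorems} \label{sec_proofs}

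\begin{proof}[Proof of Theorem \ref{thm_local}]
Take $c$ and $v$ from Lemma \ref{lemma_blowup}. Lemma \ref{lemma_wedge}, applied with $cH$ in place of $H$, gives $v \equiv 0$ and $cH \equiv 0$. Then $c=1-\norm{v}_{L^2(B_1)}=1$, so $H \equiv 0$.
\end{proof}

It remains to check the hypotheses of Theorem \ref{thm_local} in the scattering problem.

\begin{proof}[Proof of Theorems \ref{thm_plane} and \ref{thm_edge}]
Suppose that $u_q^\infty \equiv 0$ for some incident wave $u_0$.

\smallskip
\emph{Step 1: $w=0$ in $\Omega=\mR^n \setminus \ol{D}$.}
In all cases $D$ is locally the region above a Lipschitz graph. Hence $\p D$ has measure zero, $\ol{\Omega}=\mR^n \setminus D$, and each point of $\ol{\Omega}$ has a neighborhood whose intersection with $\Omega$ is connected. A partition of $\Omega$ into two nonempty open sets would thus give, on taking closures, a partition of $\mR^n \setminus D$ into two nonempty closed sets. But $\mR^n \setminus D$ is connected: this is assumed for $n \geq 3$, and for $n=2$ it holds because $D$ is bounded and simply connected. So $\Omega$ is connected.

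Rellich's lemma states that an outgoing solution of $(\Delta+k^2)w=0$ outside a ball vanishes there if its far field pattern is zero \cite{Rellich}, \cite[Chapter 2]{CK}. As $w$ is analytic in $\Omega$, it vanishes throughout $\Omega$. Together with \eqref{eq_scattering} this proves \eqref{eq_fbp}.

\smallskip
\emph{Step 2: after a rigid motion, $\ol{D}$ has a tangent wedge at $0$, and $h$ is continuous and nonzero at $0$.}
In the setting of Theorem \ref{thm_plane}, write $\ol{D}=\{x_2 \geq \eta(x_1)\}$ near $x_0$, with $\eta$ convex or piecewise $C^1$. In either case $\eta$ has finite one-sided derivatives, and it is $C^1$ on any open interval where they agree. So every neighborhood of $x_0$ contains a boundary point at which they differ. By \eqref{eq_contrast} we can choose such a point where $h$ is continuous and nonzero, and we translate it to $0$. As $r \to 0^+$,
\[
\eta(rt)/r \to \eta_0(t), \qquad \text{where } \eta_0(t)=\eta'_{\pm}(0)\,t \text{ for } \pm t \geq 0.
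\]
The set $W=\{x_2>\eta_0(x_1)\}$ is a wedge since the two slopes differ, and $\chi_{\ol{D}}(rx) \to \chi_W(x)$ for all $x \notin \p W$.

In the setting of Theorem \ref{thm_edge}, translate $x_0$ to $0$, take $\Phi$ and $W$ from Definition \ref{def_edge}, and put $A=\Phi'(0)$. For fixed $x$ and small $r>0$, we have $rx \in \ol{D}$ if and only if $\Phi(rx)/r \in \ol{W}$. Since $\Phi(rx)/r \to Ax$, we get $\chi_{\ol{D}}(rx) \to \chi_W(Ax)$ whenever $Ax \notin \p W$. Thus $A^{-1}W$ is a tangent wedge.

\smallskip
\emph{Step 3: conclusion.}
The wave $u_0$ is analytic and not identically zero, so
\[
u_0(x)=H_0(x)+O(|x|^{m+1})
\]
for some $m \geq 0$ and some nonzero $H_0 \in \cP_m$. Comparing the terms of degree $m-2$ in $\Delta u_0=-k^2u_0$ shows that $H_0$ is harmonic. By Steps 1 and 2, Theorem \ref{thm_local} applies with
\[
E=\ol{D}, \qquad V=k^2+q, \qquad f=-hu_0\chi_{\ol{D}}, \qquad H=-h(0)H_0.
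\]
It gives $h(0)H_0 \equiv 0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPS}
E. Bl{\aa}sten, L. P\"aiv\"arinta and J. Sylvester, \emph{Corners always scatter}, Comm. Math. Phys. \textbf{331} (2014), 725--753.

\bibitem{BC}
M. Brelot and G. Choquet, \emph{Polyn\^omes harmoniques et polyharmoniques}, Second colloque sur les \'equations aux d\'eriv\'ees partielles (Bruxelles, 1954), Thone, Li\`ege, 1955, 45--66.

\bibitem{CV}
F. Cakoni and M. S. Vogelius, \emph{Singularities almost always scatter: regularity results for non-scattering inhomogeneities}, Comm. Pure Appl. Math. \textbf{76} (2023), 4022--4047.

\bibitem{CK}
D. Colton and R. Kress, \emph{Inverse acoustic and electromagnetic scattering theory}, 4th ed., Springer, 2019.

\bibitem{DDFL}
H. Diao, Y. Dong, X. Fei and H. Liu, \emph{Corner nonscattering and sharp material regularity for transparent scatterers}, arXiv:2612.50652.

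\bibitem{EH}
J. Elschner and G. Hu, \emph{Acoustic scattering from corners, edges and circular cones}, Arch. Ration. Mech. Anal. \textbf{228} (2018), 653--690.

\bibitem{KSS}
P.-Z. Kow, M. Salo and H. Shahgholian, \emph{When waves meet free boundaries: obstacle and Bernoulli problems in scattering}, arXiv:2612.39069.

\bibitem{PSV}
L. P\"aiv\"arinta, M. Salo and E. V. Vesalainen, \emph{Strictly convex corners scatter}, Rev. Mat. Iberoam. \textbf{33} (2017), 1369--1396.

\bibitem{Rellich}
F. Rellich, \emph{\"Uber das asymptotische Verhalten der L\"osungen von $\Delta u+\lambda u=0$ in unendlichen Gebieten}, Jber. Deutsch. Math.-Verein. \textbf{53} (1943), 57--65.

\bibitem{Render}
H. Render, \emph{Real Bargmann spaces, Fischer decompositions, and sets of uniqueness for polyharmonic functions}, Duke Math. J. \textbf{142} (2008), 313--352.

\bibitem{SS21}
M. Salo and H. Shahgholian, \emph{Free boundary methods and non-scattering phenomena}, Res. Math. Sci. \textbf{8} (2021), Article 58.

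\bibitem{SS25}
M. Salo and H. Shahgholian, \emph{A free boundary approach to non-scattering obstacles with vanishing contrast}, arXiv preprint, June 2025.

\end{thebibliography}

\end{document}
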